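\documentclass[sigplan,nonacm]{acmart}
\setcopyright{none}
\usepackage{amsmath,amsthm}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{No Finitary Goldblatt-Thomason Theorem for Finite Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Goldblatt-Thomason theorem characterizes the modally definable
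  elementary classes of Kripke frames by closure conditions. We show
  that over finite frames, no recursively enumerable list of finitary
  closure conditions does this. Specifically, modal definability in
  the finite is $\Pi^0_3$-complete, even for first-order sentences
  that are preserved under generated subframes, disjoint unions and
  bounded morphic images. We also decide, for every combination of
  these three operations, whether the associated first-order
  preservation theorem transfers to the finite: It does for disjoint
  unions alone, and fails in the other six cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Interpreted over Kripke frames, modal formulas express properties of
relations such as transitivity, confluence or well-foundedness. Which
properties arise in this way is one of the oldest questions in the
model theory of modal logic. The standard answer is the
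\emph{Goldblatt-Thomason theorem}: A first-order definable class of
frames is modally definable if and only if it is closed under
generated subframes, disjoint unions and bounded morphic images, and
reflects ultrafilter extensions~\cite{GT75}. It is accompanied by
\emph{preservation theorems} that give syntactic descriptions of the
first-order sentences respecting these operations~\cite{FK66,Benthem85}.

All these results rely on compactness, so their status over finite
frames is a separate matter. Some theorems of this kind do survive,
notably the characterization of modal logic by bisimulation
invariance~\cite{Rosen97} and the homomorphism preservation
theorem~\cite{Rossman08}. Since a finite frame is isomorphic to its
ultrafilter extension, the literal finite version of the
Goldblatt-Thomason theorem would say that for first-order definable
classes, the three closure conditions suffice. They do suffice for
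finite transitive frames, even without first-order
definability~\cite{Benthem89}. For arbitrary classes of finite frames,
van Benthem~\cite{Benthem89} needs an additional closure condition,
which involves infinitely many frames at once. The class of acyclic
frames shows that something has to be added, but acyclicity is not
first-order. The problem we address is whether first-order
definability, the hypothesis of the original theorem, makes it
possible to return to finitary closure conditions.

Our main result is that it does not: \emph{Modal definability over
  finite frames is $\Pi^0_3$-complete, already for first-order
  sentences in one binary relation that satisfy the three closure
  conditions.} Satisfying a recursively enumerable list of finitary
conditions is a $\Pi^0_1$ property, so no such list can work. The same
construction produces \emph{a first-order definable class of finite
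  frames that is modally definable, but not by any recursively
  enumerable set of formulas}. Neither bounded degree nor converse
modalities restore the literal finite version of the theorem.

We further settle the transfer problem for the accompanying
preservation theorems. \emph{The theorem for disjoint unions holds in
  the finite, and those for the six other combinations of the three
  operations fail.} One sentence witnesses all six failures, and its
class of finite models is even modally definable.

Our counterexamples are built from \emph{rigid} frames, which have no
proper generated subframes and no proper quotients. The closure
conditions then hold for trivial reasons, while the frames remain free
to carry arbitrary first-order structure. We place this structure
where first-order logic can inspect it but where a modal formula,
evaluated at a suitable point, cannot reach it. Routine verifications
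are deferred to the appendix.

\paragraph*{Related Work}
The closest work is the recent study by van Benthem, ten Cate and
Yang~\cite{BCY26} of which modal definability and preservation
theorems transfer to the finite. They prove that the bisimulation
safety theorem transfers, establish failures for frame operations
(among them generated subframes), and state a further failure as a
conjecture. They also give a version of the Goldblatt-Thomason theorem
that holds in the finite, and leave problems about it open. We claim
no priority for failures concerning a single operation; the point of
our counterexample is that it satisfies all closure conditions at once
and is modally definable.

Undecidability of modal definability, also relative to classes of
finite frames, has been studied by Chagrov and Chagrova~\cite{CC06}
and by Balbiani and Tinchev~\cite{BT17}. Undecidability alone does not
exclude a characterization by closure conditions; for this we need the
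higher lower bound. Hughes' example~\cite{Hughes90}, in which every
point sees a reflexive point, shows that a first-order condition may
need infinitely many modal axioms, but there the axioms form a
decidable set. On the algebraic side, Ham and Jackson~\cite{HJ22}
refute the finite version of the first-order preservation theorem
associated with Birkhoff's variety theorem.

Using a linear order to make global structure visible to first-order
logic goes back to Tait~\cite{Tait59}. The shift by one position in
Lemma~\ref{lem:fold} adapts an idea from Kuperberg's
proof~\cite{Kuperberg23} that Lyndon's theorem fails in the finite, a
result due to Ajtai and Gurevich~\cite{AG87}. Our reduction to one
modality is a variant of the simulations of Thomason and of Kracht and
Wolter~\cite{KW99}.

\section{Modal Logic over Finite Frames}\label{sec:prelim}

We fix notation, referring to~\cite{BRV01} for background. A
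\emph{frame} $\CA=(A,(R_i)_{i\in I})$ is a non-empty set of points
with finitely many binary relations; it is \emph{unimodal} if there is
only one relation. We write $R_i[x]$ for the set of $R_i$-successors
of~$x$. A \emph{colour} is a set of points, treated as a subrelation
of the identity. Modal formulas are built from propositional variables
and~$\top$ using Boolean connectives and modalities $\Diamond_i$, with
duals~$\Box_i$. The \emph{depth} of a formula is its nesting depth of
modalities. A formula is \emph{valid} on~$\CA$ if it holds at all
points under all valuations.

The \emph{distance} from~$x$ to~$y$ is the least length of a directed
path from~$x$ to~$y$, using any of the relations. In the \emph{Gaifman
  distance}, directions are ignored; \emph{components} and
\emph{degree} are also meant in this undirected sense. A
\emph{generated subframe} is an induced subframe that is closed under
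successors, and $\gen{x}$ is the least one containing~$x$. A map
$f\colon A\to B$ is a \emph{bounded morphism} if
\begin{equation}\label{eq:bm}
  f[R_i[x]]=R_i[f(x)]\qquad\text{for all $i\in I$}
\end{equation}
holds at every point~$x$. If $f$ is surjective, then $\CB$ is a
\emph{bounded morphic image} of~$\CA$. Bounded morphisms preserve and
reflect the truth of variable-free formulas.

\begin{defn}
  A class $\K$ of finite frames, closed under isomorphism, is
  \begin{itemize}
  \item \emph{elementary} if it consists of the finite models of a
    first-order sentence;
  \item \emph{modally definable} if it consists of the finite frames
    that validate some set of modal formulas;
  \item \emph{closed} if it is closed under generated subframes,
    finite disjoint unions and bounded morphic images.
  \end{itemize}
\end{defn}
\noindent Every modally definable class is closed. We write
$\CA\equiv_q\CB$ if $\CA$ and $\CB$ satisfy the same first-order
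sentences of quantifier rank at most~$q$.

\section{Local Morphisms}\label{sec:local}

A modal formula inspects only a bounded part of a frame. The following
notion of van Benthem~\cite{Benthem89} makes this precise.

\begin{defn}
  A \emph{$d$-morphism} $(\CA,a)\to(\CB,b)$ is a map $f$ into~$B$,
  defined on the points at distance at most~$d$ from~$a$, such that
  $f(a)=b$ and~\eqref{eq:bm} holds at all points at distance less
  than~$d$ from~$a$. We say that $b$ is \emph{$d$-approximable}
  in~$\K$ if there is such a map with $\CA\in\K$, and
  \emph{approximable} if this holds for all~$d$.
\end{defn}

\begin{lem}\label{lem:dmor}
  Let $f\colon(\CA,a)\to(\CB,b)$ be a $d$-morphism.
  \begin{enumerate}
  \item If $x$ is at distance at most $j\le d$ from~$a$, then $x$ and
    $f(x)$ satisfy the same variable-free formulas of depth at most
    $d-j$.
  \item Every formula of depth at most~$d$ that is valid on~$\CA$
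    holds at~$b$ under all valuations.
  \end{enumerate}
\end{lem}

\noindent This leads to van Benthem's criterion, of which we include a
proof in the appendix.

\begin{lem}[\cite{Benthem89}]\label{lem:criterion}
  A class $\K$ of finite frames is modally definable iff it contains
  every finite frame all of whose points are approximable in~$\K$.
\end{lem}

\section{Rigid Frames}\label{sec:rigid}

We next set up a supply of closed elementary classes.

\begin{defn}
  A finite frame is \emph{rigid} if it is generated by each of its
  points, and any two distinct points are distinguished by a
  variable-free formula. For a class $\G$ of rigid frames, we let
  $\G^\uplus$ be the class of finite disjoint unions of copies of
  members of~$\G$.
\end{defn}

\begin{lem}\label{lem:rigid}
  Let $\G$ be a class of rigid frames.
  \begin{enumerate}
  \item\label{it:points} A finite frame is in $\G^\uplus$ iff each of
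    its points generates a copy of a member of~$\G$.
  \item\label{it:total} If $(\CA,a)\to(\CB,b)$ is a $d$-morphism,
    $\CA\in\G$, and all points of~$\CA$ are at distance less than~$d$
    from~$a$, then $\gen{b}\cong\CA$.
  \item\label{it:closed} The class $\G^\uplus$ is closed.
  \item\label{it:elem} If $\G$ is elementary and its members have
    bounded Gaifman diameter, then $\G^\uplus$ is elementary.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) `Only if' is clear. If all $\gen{x}$ are rigid, then
  $y\in\gen{x}$ implies $\gen{y}=\gen{x}$. So these subframes
  partition the frame, and there are no edges between them.

  (2) The map is a bounded morphism on all of~$\CA$. It is injective
  by rigidity, and hence an isomorphism onto its image~$\gen{b}$.

  (3) Closure under disjoint unions and generated subframes is
  clear. If $f$ is a surjective bounded morphism defined on a member
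  of~$\G^\uplus$, then $\gen{f(x)}\cong\gen{x}$ for all~$x$ by~(2), so
  the image is in $\G^\uplus$ by~(1).

  (4) Let $c$ bound the diameters. We say that for every~$x$, the set
  of points at Gaifman distance at most~$c$ from~$x$ is closed under
  adjacency and satisfies the sentence defining~$\G$.
\end{proof}
\noindent Note that a $d$-morphism from a member of $\G^\uplus$ is
just a $d$-morphism from one of its components.

\begin{expl}\label{expl:recession}
  Let $\G$ consist of the frames $(\{0,\dots,n\},S,\ge)$, where $S$ is
  the successor relation; these are finite relatives of the well-known
  recession frame. They are rigid, since a point is determined by the
  length of the longest $S$-path leaving it. So $\G^\uplus$ is closed
  and elementary. For $n\ge d$, the constant map is a $d$-morphism
  from the point~$0$ to the one-point frame in which both relations
  are reflexive. This frame is not in~$\G^\uplus$, so $\G^\uplus$ is
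  not modally definable.
\end{expl}
\noindent This refutes the literal finite version of the
Goldblatt-Thomason theorem. It leaves open whether further closure
conditions would help, and it uses two relations and unbounded
degree. We take up these points in turn, beginning with the number of
relations.

\section{Reduction to One Modality}\label{sec:sim}

Let $\CA$ be a frame with relations $R_1,\dots,R_k$. The unimodal
frame $\CA^+$ has as points the elements of~$A$, an \emph{edge point}
$(i,x,y)$ whenever $x\mathrel{R_i}y$, and \emph{tail points}
$t_0,\dots,t_{k+1}$. Its edges are
\begin{gather*}
  x\to(i,x,y)\to y,\qquad (i,x,y)\to t_i,\\
  x\to t_0,\quad x\to t_{k+1}\quad(x\in A),\qquad
  t_{j+1}\to t_j\quad(j\le k).
\end{gather*}
To decode this, we use the variable-free formulas
\begin{equation*}
  \tau_j=\Diamond^j\top\land\Box^{j+1}\bot,\qquad
  \sigma=\Diamond\tau_0\land\Diamond\tau_{k+1}.
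\end{equation*}
For any unimodal frame~$\CF$, let $\CF^\circ$ consist of the points
satisfying~$\sigma$, with $x\mathrel{R_i}y$ iff $x\to z\to y$ for
some~$z$ satisfying $\Diamond\tau_i$. For a class~$\K$ of finite
frames, we put
\begin{equation*}
  \K^+=\{\CF\text{ finite unimodal}\mid
  \CF^\circ\text{ is empty or in }\K\}.
\end{equation*}

\begin{lem}[Simulation]\label{lem:sim}
  Let $\K$ be a class of finite frames.
  \begin{enumerate}
  \item\label{it:s1} For finite $\CA$, we have $\CA\in\K$ iff
    $\CA^+\in\K^+$.
  \item\label{it:s2} If $\K$ is closed, then so is $\K^+$. If $\K$ is
    elementary, then so is $\K^+$, and a sentence defining $\K^+$ can
    be computed from one defining~$\K$.
  \item\label{it:s3} If all points of a finite frame $\CB$ are
    $(d+1)$-approximable in~$\K$, then $\CB^+$ validates all formulas
    of depth at most~$d$ that are valid on~$\K^+$.
  \item\label{it:s4} $\K$ is modally definable iff $\K^+$ is.
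  \item\label{it:s5} If $\K^+$ is defined by a sentence that is
    preserved under generated subframes (respectively, bounded morphic
    images) of arbitrary frames, then so is~$\K$.
  \end{enumerate}
\end{lem}

\section{Preservation Theorems}\label{sec:pres}

Let $O$ be a non-empty set of operations chosen from generated
subframes, disjoint unions and bounded morphic images. We say that
\emph{$O$-preservation transfers to the finite} if every first-order
sentence that is preserved under~$O$ on finite frames is equivalent,
on finite frames, to one that is preserved under~$O$ on all
frames. Whenever a classical theorem identifies the latter sentences
with a syntactic class, transfer is equivalent to the finite version
of that theorem. We start with the positive case.

\begin{thm}\label{thm:unions}
  Let $\phi$ be a sentence of quantifier rank $q\ge 1$ whose finite
  models are closed under finite disjoint unions. Then $\phi$ is
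  equivalent on finite frames to a sentence~$\psi$ of quantifier rank
  at most~$q$ that is preserved under arbitrary disjoint unions of
  arbitrary frames.
\end{thm}
\begin{proof}
  There are finitely many $\equiv_q$-classes, each defined by a
  sentence of rank~$q$. Let $\psi$ define the union of those classes
  that contain a finite model of~$\phi$, and fix one such model in
  each of them. A finite frame satisfies $\psi$ iff it
  satisfies~$\phi$.

  Let $\CA$ be the disjoint union of a non-empty family of models
  of~$\psi$. Replace each summand by the chosen finite model in its
  class, and then keep only $q$ copies of any model that occurs more
  than $q$ times. Both steps preserve the $\equiv_q$-class of the
  union~\cite{FV59}: In the $q$-round Ehrenfeucht-Fra\"iss\'e game,
  the duplicator plays summand by summand, and at most $q$ summands
  are ever entered. The result is a finite disjoint union of finite
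  models of~$\phi$, hence a finite model of~$\phi$. So
  $\CA\models\psi$.
\end{proof}

\noindent For the negative cases, we build frames from linear
orders. In this section, an \emph{order} is a linear order~$L$ with
distinct endpoints $\min$ and $\max$ in which every $x\neq\max$ has a
successor~$x'$ and every $x\ne\min$ has a predecessor. We use the
standard fact that for every~$q$, all infinite orders and all
sufficiently long finite ones are $\equiv_q$-equivalent
(cf.~\cite[Chapter~3]{Libkin04}). The infinite orders that we need
are $\omega+\omega^*$ and $\omega+\Int+\omega^*$, where $\omega^*$ is
the reverse of~$\omega$.

\begin{defn}
  The \emph{zigzag} $\CZ(L)$ has two chains of points, $a_x$ for
  $x\in L\setminus\{\max\}$ and $b_y$ for $y\in L$, and a \emph{link}
  $(x,y)$ for every $x\ne\max$ and $y\in\{x,x'\}$. The relations $<$
  and $>$ order each of the two chains as in~$L$. The relation $E$
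  leads from $(x,y)$ to $a_x$ and~$b_y$, and $U$ is the universal
  relation.

  The \emph{folded zigzag} $\CY(L)$ has one chain of points $c_x$,
  $x\in L$, ordered by $<$ and~$>$. Its links are the sets $\{x\}$ and
  $\{x,x'\}$. The relation $E$ leads from a link $s$ to the $c_x$ with
  $x\in s$, and $U$ is again universal.
\end{defn}
\noindent For finite~$L$, the links certify that the two chains of
$\CZ(L)$ have different lengths, so that they cannot be merged. For
infinite~$L$, this is no longer so:

\begin{lem}\label{lem:fold}
  For $L=\omega+\omega^*$, the frame $\CY(L)$ is a bounded morphic
  image of $\CZ(L)$.
\end{lem}
\begin{proof}
  Define $g\colon L\setminus\{\max\}\to L$ by $g(x)=x$ on~$\omega$ and
  $g(x)=x'$ on $\omega^*\setminus\{\max\}$. This is an order
  isomorphism. Put
  \begin{equation*}
    f(a_x)=c_{g(x)},\qquad f(b_y)=c_y,\qquad f(x,y)=\{g(x),y\}.
  \end{equation*}
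  The links $(x,x)$ and $(x,x')$ are sent to $\{x\}$ and $\{x,x'\}$ if
  $x\in\omega$, and to $\{x,x'\}$ and $\{x'\}$ otherwise. So $f$ is
  well-defined and surjective. Condition~\eqref{eq:bm} holds for $<$
  and $>$ because each chain is mapped isomorphically, for~$E$ by
  definition, and for~$U$ by surjectivity.
\end{proof}

\begin{defn}
  The \emph{square} $\CM(L)$ has the points $L\times L$, a colour
  $\mathit{Lt}=\{(x,y)\mid x<y\}$, an empty colour $\mathit{Mk}$, and
  the relations
  \begin{align*}
    S&\colon(x,y)\to(x',y), & P&\colon(x',y)\to(x,y),\\
    X&\colon(x,y)\to(y,x), & D&\colon(x,y)\to(x,x),\\
    Q&\colon(x,y)\to(\min,y),\ (\max,y).
  \end{align*}
  For $m\in L$, the \emph{marked square} $\CM(L,m)$ differs only in
  that $\mathit{Mk}=\{(m,m)\}$.
\end{defn}
\noindent The order on the diagonal is recorded by the points off the
diagonal. It is therefore first-order definable, although no edge
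leads from the ends of the order to its middle:

\begin{lem}\label{lem:middle}
  If $m$ lies in the summand $\Int$, then $\CM(\omega+\omega^*)$ is a
  generated subframe of $\CM(\omega+\Int+\omega^*,m)$.
\end{lem}
\begin{proof}
  The subset $\omega+\omega^*$ contains both endpoints, omits~$m$, and
  is closed under successors and predecessors.
\end{proof}

\noindent We regard all these frames as frames over one vocabulary,
with unused relations empty. Let $\G_0$ consist of the finite zigzags
$\CZ(L)$ and the finite marked squares $\CM(L,m)$.

\begin{lem}\label{lem:g0-elem}
  The class $\G_0$ is elementary, and its members are rigid and have
  Gaifman diameter at most~$5$.
\end{lem}

\begin{lem}\label{lem:g0-modal}
  The class $\G_0^\uplus$ is modally definable.
\end{lem}
\begin{proof}
  Let $\CB$ have $N$ points, and let $b\in B$ be approximable. By
  Lemmas~\ref{lem:criterion} and~\ref{lem:rigid}.\ref{it:points}, it
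  suffices to show that $\gen{b}$ is a copy of a member
  of~$\G_0$. Take a $d$-morphism $f\colon(\CA,a)\to(\CB,b)$ with
  $\CA\in\G_0$ and $d=2N+3$. By Lemma~\ref{lem:rigid}.\ref{it:total},
  we are done if all points are at distance less than~$d$
  from~$a$. This is clear if $\CA$ is a zigzag.

  So let $\CA=\CM(\{0,\dots,\ell-1\},m)$. The point $(0,0)$ is reached
  from~$a$ in three steps, via $Q$, $X$,~$Q$. If $\ell>N$, then the
  points $(0,0),\dots,(N,0)$ are at distance at most $N+3$ from~$a$,
  and are pairwise distinguished by the formulas $\Diamond_P^j\top$,
  $j\le N$. By Lemma~\ref{lem:dmor}, their $N+1$ images are distinct,
  which is impossible. Hence $\ell\le N$. Every $(x,y)$ is reached
  from $(0,0)$ via $(y,0)$ and $(0,y)$, so its distance from~$a$ is at
  most $3+y+1+x\le 2N+2$.
\end{proof}

\begin{thm}\label{thm:pres}
  There is an elementary and modally definable class of finite
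  unimodal frames such that no first-order sentence defining it is
  preserved, on all frames, under generated subframes, and none is
  preserved under bounded morphic images.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:sim}, we may use several relations. The class
  $\G_0^\uplus$ is elementary and modally definable by
  Lemmas~\ref{lem:rigid}, \ref{lem:g0-elem}
  and~\ref{lem:g0-modal}. Let $\psi$ define it. Each of our frames is
  uniformly first-order interpretable in~$L$ (with parameter~$m$ for
  marked squares). So each of the statements
  \begin{gather*}
    \CZ(L)\models\psi,\qquad \CM(L,m)\models\psi\text{ for all $m$},\\
    \CY(L)\models\psi,\qquad \CM(L)\models\psi
  \end{gather*}
  is a first-order property of~$L$. The first two hold for all
  finite~$L$. The last two fail for all finite~$L$: Both frames are
  connected, $\CY(L)$ has a link with only one $E$-successor, and
  $\CM(L)$ has no marked point. Hence the first two hold, and the last
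  two fail, for all infinite orders. Now apply Lemmas~\ref{lem:fold}
  and~\ref{lem:middle}.
\end{proof}

\begin{cor}\label{cor:seven}
  $O$-preservation transfers to the finite if and only if $O$ consists
  of disjoint unions alone.
\end{cor}
\begin{proof}
  `If' is Theorem~\ref{thm:unions}. Any other $O$ contains generated
  subframes or bounded morphic images, and the class in
  Theorem~\ref{thm:pres} is closed under all three operations.
\end{proof}
\noindent In particular, a class of finite frames can be both
elementary and modally definable without being the finite part of any
class of frames that is defined both by a first-order sentence and by
modal formulas.

\section{Frames of Bounded Degree}\label{sec:degree}

So far, we have used points of large degree to give first-order logic
access to the whole frame. In frames of bounded degree where every
relation comes with its converse, this is impossible, and first-order
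and modal formulas inspect neighbourhoods of the same shape. We show
that the three closure conditions are insufficient even then.

By Berger's theorem~\cite{Berger66}, there is a set of Wang tiles
$1,\dots,t$ that tiles $\Int^2$ but has no doubly periodic tiling. We
encode tiles by the \emph{lengths} of certain edges, which allows a
local morphism to erase them. The vocabulary has relations
$H,V,H^-,V^-,T$ and a colour~$C$. Let $\K_{\mathrm{til}}$ be the class
of finite frames satisfying the following first-order conditions.
\begin{enumerate}
\item[(T1)] $H$ and $V$ are injective partial functions with converses
  $H^-$ and $V^-$. As relations, $H$ and $H^-$ commute with $V$
  and~$V^-$.
\item[(T2)] $T$ is reflexive and symmetric, and relates $x$ only to
  points $H^jx$ with $|j|\le t$.
\item[(T3)] If $H^tx$ is defined, then $x\mathrel{T}H^jx$ for exactly
  one $j\in\{1,\dots,t\}$, called the \emph{tile} of~$x$. Whenever
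  they are defined, the tiles of $x$ and $Hx$ match horizontally, and
  those of $x$ and $Vx$ match vertically.
\item[(T4)] If $HVx$ is defined, then $x\in C$ iff $HVx\in C$. If
  $V^-x$ or $Hx$ is undefined, then $x\in C$. If $Hx$ is defined but
  $Vx$ is not, or $V^-x$ is defined but $H^-x$ is not, then
  $x\notin C$.
\end{enumerate}

\begin{lem}\label{lem:til-rigid}
  Every connected member of $\K_{\mathrm{til}}$ is rigid.
\end{lem}
\begin{proof}
  Since all converses are present, the frame is generated by each
  point. By~(T2), it is connected already by $H$ and~$V$. By~(T1), if
  $Vx$ is defined and $j\in\Int$, then $H^jx$ is defined iff $H^jVx$
  is; the same holds with $H$ and $V$ exchanged. So either $H$ is a
  permutation or all $H$-orbits are finite paths, and likewise
  for~$V$.

  If both are permutations, then the tiles of the points $H^iV^jx$
  form a doubly periodic tiling, which is impossible. Suppose that
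  only $H$ is a permutation. Start at a point without
  $V$-predecessor, and apply $HV$ until there is no $V$-successor. By
  (T4), the first point is in~$C$, the last is not, and all steps
  preserve~$C$; this is a contradiction. If only $V$ is a permutation,
  we argue in the same way, going from a point without $H$-predecessor
  (not in~$C$) to one without $H$-successor (in~$C$).

  So all orbits are paths. Let $i(x)$ and $j(x)$ be the lengths of the
  longest $H^-$-path and $V^-$-path from~$x$. By~(T1), the point
  $H^{-i(x)}V^{-j(x)}x$ is unchanged when $x$ moves along $H$ or~$V$,
  so it does not depend on~$x$. Thus $x$ is determined by $i(x)$
  and~$j(x)$, which are described by variable-free formulas.
\end{proof}

\begin{thm}\label{thm:degree}
  There is a closed elementary class of finite frames of bounded
  degree, in which every relation comes with its converse, that is not
  modally definable.
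\end{thm}
\begin{proof}
  The degree in $\K_{\mathrm{til}}$ is at most $2t+2$, not counting
  loops. A frame satisfies (T1)--(T4) iff all its components do, so
  $\K_{\mathrm{til}}$ is closed by Lemmas~\ref{lem:til-rigid}
  and~\ref{lem:rigid}.

  Fix a tiling of~$\Int^2$. Equip $\{0,\dots,n\}^2$ with the
  horizontal and vertical successor functions and with
  $C=\{(x,y)\mid y\le x\}$. Let $T$ consist of all loops and, for
  $x+t\le n$, a symmetric edge between $(x,y)$ and $(x+j,y)$, where
  $j$ is the tile at $(x,y)$. This frame is in $\K_{\mathrm{til}}$.

  Given~$d$, for large $n$ there is a point such that all points at
  distance at most~$d$ from it satisfy $0<y<x<n$. They have successors
  under all relations, including the colour~$C$. So the constant map
  is a $d$-morphism to the one-point frame in which all relations are
  reflexive. In that frame $H$ and $V$ are permutations, so by the
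  proof of Lemma~\ref{lem:til-rigid} it is not in
  $\K_{\mathrm{til}}$. Lemma~\ref{lem:criterion} gives the claim.
\end{proof}

\section{The Degree of Modal Definability}\label{sec:main}

It remains to show that no finitary closure conditions can be added to
repair the theorem. To this end, we represent every recursively
enumerable language by a closed elementary class whose modal
definability depends only on the repetitions in the language.

Let $\Gamma=\{0,1,\#\}$, and let $W\subseteq\Gamma^+$ be accepted by a
given Turing machine. By the usual encoding of computation tables
(cf.~\cite[Chapter~9]{Libkin04}), we can compute a first-order
sentence~$\theta$, using unary symbols $C_\gamma$ ($\gamma\in\Gamma$)
and binary symbols including~$<$, with the following properties. In
every finite model of~$\theta$, the relation $<$ is a linear order,
and the $C_\gamma$ partition a non-empty initial segment. They thus
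spell a word, the \emph{label} of the model. The labels of the finite
models are exactly the words in~$W$. (The other binary symbols
describe an accepting run on the label; the model may be much larger
than its label.)

\begin{defn}
  Let $\FS$ be a model of~$\theta$ with elements $a_0<\dots<a_n$ and
  label $\gamma_0\cdots\gamma_m$. The frame $\CF(\FS)$ has the
  \emph{control points} $a_0,\dots,a_n$ and the \emph{runway points}
  $r_0,\dots,r_m$. Its relations are
  \begin{itemize}
  \item the binary relations of~$\FS$, on the control points;
  \item $U$, leading from every control point to every point;
  \item $J$, leading from $a_i$ to $r_i$ for $i\le m$;
  \item $N$, forming the path $r_0\to r_1\to\dots\to r_m\to a_0$;
  \item the colours $C_\gamma=\{r_i\mid\gamma_i=\gamma\}$.
  \end{itemize}
  We let $\G_W$ be the class of these frames, and put
  $\K_W=\G_W^\uplus$.
\end{defn}

\begin{lem}\label{lem:kw}
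  The members of $\G_W$ are rigid. The class $\K_W$ is closed and
  elementary, and a sentence defining it can be computed from the
  machine.
\end{lem}
\begin{proof}
  Every point reaches a control point, and from there all points. The
  formula $\Diamond_U\top$ defines the control points. A control point
  is determined by the length of the longest $<$-path leaving it, and
  a runway point by that of the longest $N$-path. So the frames are
  rigid, and their Gaifman diameter is at most~$2$. To define~$\G_W$,
  we say that $<$ linearly orders the points with $U$-successors, that
  $J$ is a bijection from an initial segment of them onto the
  remaining points, that all relations have the prescribed shape, and
  that the control points satisfy~$\theta$ when the colours are pulled
  back along~$J$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\noindent For $p\in\Gamma^+$, let $\CB_p$ be an $N$-cycle of length
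$|p|$ whose colours spell~$p$, with all other relations empty. Since
$\CB_p$ has no $U$-edges, $\CB_p\notin\K_W$. A \emph{factor of $W$} is
a contiguous subword of a word in~$W$.

\begin{lem}[Representation]\label{lem:rep}
  \mbox{}
  \begin{enumerate}
  \item\label{it:r1} If $p^{d+1}$ is a factor of~$W$, then all points
    of $\CB_p$ are $d$-approximable in~$\K_W$.
  \item\label{it:r2} The class $\K_W$ is modally definable iff there
    is no $p\in\Gamma^+$ all of whose powers are factors of~$W$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Take a runway containing $p^{d+1}$, and wind this stretch around
  the cycle. Starting from any position in the first copy of~$p$, the
  points at distance at most~$d$ lie in the stretch. So we obtain
  $d$-morphisms to all points of~$\CB_p$.

  (2) `Only if' follows from~(1) and Lemma~\ref{lem:criterion}. For
  `if', let $b$ be an approximable point of a finite frame~$\CB$. As
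  before, it suffices to show that $\gen{b}$ is a copy of a member
  of~$\G_W$. For each $d\ge 2$, choose a $d$-morphism
  $f_d\colon(\CA_d,x_d)\to(\CB,b)$ with $\CA_d\in\G_W$. If for
  some~$d$, a control point is at distance at most $d-2$ from~$x_d$,
  then all points are at distance less than~$d$, and we are done by
  Lemma~\ref{lem:rigid}.\ref{it:total}.

  Otherwise, for every~$d$, the points at distance at most $d-2$
  from~$x_d$ are $d-1$ consecutive runway points. Each of them has
  exactly one $N$-successor and exactly one colour. By~\eqref{eq:bm},
  its image under~$f_d$ has exactly one $N$-successor and the same
  single colour. It follows that there is a unique infinite $N$-path
  from~$b$, and that every prefix of the word spelled by this path is
  a factor of~$W$. As $\CB$ is finite, the word has the form
  $up^\omega$ with $p\in\Gamma^+$. Then all powers of~$p$ are factors
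  of~$W$, contrary to assumption.
\end{proof}

\noindent To control which repetitions occur, we use the Thue-Morse
word $z_0z_1z_2\cdots\in\{0,1\}^\omega$, which has no factor $ppp$
with $p$ non-empty~\cite{Lothaire83}. For $e\in\Nat$ and a recursively
enumerable set $X\subseteq\Nat\times\Nat$, put
\begin{gather*}
  v_e=\#z_0\cdots z_e,\qquad X_e=\{s\mid(e,s)\in X\},\\
  W(X)=\{v_e^{s+1}\mid(e,s)\in X\}.
\end{gather*}

\begin{lem}\label{lem:sections}
  The class $\K_{W(X)}$ is modally definable iff $X_e$ is finite for
  all~$e$.
\end{lem}
\begin{proof}
  We use Lemma~\ref{lem:rep}.\ref{it:r2}. If $X_e$ is infinite, then
  all powers of $v_e$ are factors of $W(X)$. Conversely, suppose that
  all powers of~$p$ are factors. Then $p$ contains~$\#$, since
  otherwise $ppp$ would occur in the Thue-Morse word. So $pp$ contains
  two consecutive occurrences of~$\#$, say $g$ positions apart. In
  $v_e^{s+1}$, consecutive occurrences of~$\#$ are $e+2$ positions
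  apart. Hence all $p^k$ with $k\ge 2$ are factors of words
  $v_e^{s+1}$ with the same $e=g-2$ and with $s\in X_e$, so $X_e$ is
  infinite.
\end{proof}

\noindent We can now prove our main result.

\begin{thm}[Degree of modal definability]\label{thm:main}
  The set of first-order sentences in one binary relation whose class
  of finite models is modally definable is $\Pi^0_3$-complete.
  Hardness holds under a reduction that produces only sentences whose
  class of finite models is closed.
\end{thm}
\begin{proof}
  The finite models of~$\phi$ form a modally definable class iff for
  every finite $\CB\not\models\phi$ there is a modal formula that is
  not valid on~$\CB$ but is valid on every finite
  $\CA\models\phi$. This is a $\Pi^0_3$ statement.

  Let $P\subseteq\Nat$ be $\Pi^0_3$, say $n\in P$ iff $\rho(n,e)$
  holds for all~$e$, where $\rho$ is $\Sigma^0_2$. Finiteness of a
  recursively enumerable set is $\Sigma^0_2$-complete~\cite{Soare87}.
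  So from~$n$ we can compute an enumeration of a set~$X$ such that
  $X_e$ is finite iff $\rho(n,e)$ holds. By Lemmas~\ref{lem:kw}
  and~\ref{lem:sim}, the class $\K_{W(X)}^+$ is closed, and we can
  compute a sentence defining it. By Lemmas~\ref{lem:sections}
  and~\ref{lem:sim}.\ref{it:s4}, this class is modally definable iff
  $n\in P$.
\end{proof}

\noindent Call a condition on a class~$\K$ \emph{finitary} if it is a
Boolean combination of statements $\CA\in\K$ about finitely many
explicitly given finite frames. Closure under, and reflection of, any
effective operation that builds finite frames from finitely many
finite frames amounts to a recursively enumerable set of finitary
conditions.

\begin{cor}\label{cor:norepair}
  There is no recursively enumerable set of finitary conditions such
  that a closed elementary class of finite unimodal frames is modally
  definable iff it satisfies all of them.
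\end{cor}
\begin{proof}
  It is a $\Pi^0_1$ property of~$\phi$ that its class of finite models
  satisfies all conditions in such a set. By Theorem~\ref{thm:main},
  every $\Pi^0_3$ set would be~$\Pi^0_1$.
\end{proof}

\noindent Over arbitrary frames, a modally definable first-order
sentence is defined by its modal consequences, which form a
recursively enumerable set. This too is lost in the finite:

\begin{thm}\label{thm:nonre}
  There is an elementary class of finite unimodal frames that is
  modally definable, but is not defined by any recursively enumerable
  set of modal formulas.
\end{thm}
\begin{proof}
  Let $(e,s)\in X$ iff the $e$-th Turing machine halts on the empty
  input after exactly $s$ steps, and put $\K=\K_{W(X)}$. Each $X_e$
  has at most one element, so $\K^+$ is elementary and modally
  definable. Suppose that a recursively enumerable set $\Phi$
  defines~$\K^+$. Given~$e$, we have $\CB_{v_e}^+\notin\K^+$, so we
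  can search for a formula $\alpha\in\Phi$ that is not valid on
  $\CB_{v_e}^+$. Let $d$ be its depth. If the machine halted after
  more than $d$ steps, then $v_e^{d+2}$ would be a factor of
  $W(X)$. By Lemmas~\ref{lem:rep}.\ref{it:r1}
  and~\ref{lem:sim}.\ref{it:s3}, $\alpha$ would then be valid on
  $\CB_{v_e}^+$. So the machine halts within $d$ steps or not at all,
  and we have decided the halting problem.
\end{proof}

\section{Conclusions}

First-order definability does not simplify the theory of modal
definability over finite frames. Van Benthem's criterion
(Lemma~\ref{lem:criterion}) asks that for every frame outside the
class there be a point and a depth at which no frame in the class
approximates it. By Theorem~\ref{thm:main}, these three alternating
quantifiers are unavoidable for elementary classes, and by
Theorem~\ref{thm:nonre}, suitable modal axioms may be impossible to
enumerate even when they exist. Among the preservation theorems for
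the three frame operations and their combinations, exactly the one for
disjoint unions transfers.

Two restrictions are not covered by our constructions. The
counterexample of bounded degree uses several relations, and we do not
know whether there is one among undirected graphs without colours,
where rigid frames with more than one point do not exist. We also do
not know whether the $\Pi^0_3$ lower bound persists in bounded degree.

\begin{thebibliography}{99}

\bibitem{AG87} M.~Ajtai and Y.~Gurevich. Monotone versus positive.
  \emph{J.\ ACM}, 34:1004--1015, 1987.

\bibitem{BT17} P.~Balbiani and T.~Tinchev. Undecidable problems for
  modal definability. \emph{J.\ Log.\ Comput.}, 27:901--920, 2017.

\bibitem{Benthem85} J.~van Benthem. \emph{Modal Logic and Classical
    Logic}. Bibliopolis, 1985.

\bibitem{Benthem89} J.~van Benthem. Notes on modal definability.
  \emph{Notre Dame J.\ Formal Log.}, 30:20--35, 1989.

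\bibitem{BCY26} J.~van Benthem, B.~ten Cate, and X.~Yang. When do
  modal definability and preservation theorems transfer to the finite?
  arXiv:2603.12171, 2026.

\bibitem{Berger66} R.~Berger. The undecidability of the domino
  problem. \emph{Mem.\ Amer.\ Math.\ Soc.}, 66, 1966.

\bibitem{BRV01} P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal
    Logic}. Cambridge University Press, 2001.

\bibitem{CC06} A.~Chagrov and L.~Chagrova. The truth about algorithmic
  problems in correspondence theory. In \emph{Advances in Modal
    Logic~6}, pp.~121--138. College Publications, 2006.

\bibitem{FK66} S.~Feferman and G.~Kreisel. Persistent and invariant
  formulas relative to theories of higher order. \emph{Bull.\ Amer.\
    Math.\ Soc.}, 72:480--485, 1966.

\bibitem{FV59} S.~Feferman and R.~Vaught. The first order properties
  of products of algebraic systems. \emph{Fund.\ Math.}, 47:57--103,
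  1959.

\bibitem{GT75} R.~Goldblatt and S.~Thomason. Axiomatic classes in
  propositional modal logic. In \emph{Algebra and Logic}, LNM~450,
  pp.~163--173. Springer, 1975.

\bibitem{HJ22} L.~Ham and M.~Jackson. Finite model theory for
  pseudovarieties and universal algebra: preservation, definability
  and complexity. arXiv:2212.02653, 2022.

\bibitem{Hughes90} G.~Hughes. Every world can see a reflexive world.
  \emph{Stud.\ Log.}, 49:175--181, 1990.

\bibitem{KW99} M.~Kracht and F.~Wolter. Normal monomodal logics can
  simulate all others. \emph{J.\ Symb.\ Log.}, 64:99--138, 1999.

\bibitem{Kuperberg23} D.~Kuperberg. Positive first-order logic on
  words and graphs. \emph{Log.\ Methods Comput.\ Sci.}, 19(3), 2023.

\bibitem{Libkin04} L.~Libkin. \emph{Elements of Finite Model Theory}.
  Springer, 2004.

\bibitem{Lothaire83} M.~Lothaire. \emph{Combinatorics on Words}.
  Addison-Wesley, 1983.

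\bibitem{Rosen97} E.~Rosen. Modal logic over finite structures.
  \emph{J.\ Log.\ Lang.\ Inf.}, 6:427--439, 1997.

\bibitem{Rossman08} B.~Rossman. Homomorphism preservation theorems.
  \emph{J.\ ACM}, 55(3), 2008.

\bibitem{Soare87} R.~Soare. \emph{Recursively Enumerable Sets and
    Degrees}. Springer, 1987.

\bibitem{Tait59} W.~Tait. A counterexample to a conjecture of Scott
  and Suppes. \emph{J.\ Symb.\ Log.}, 24:15--16, 1959.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:dmor}}
Given a valuation on~$\CB$, let a variable hold at $x\in A$ iff $f(x)$
is defined and the variable holds at $f(x)$. We show by induction
on~$\alpha$ that if $x$ is at distance at most~$j$ from~$a$ and
$\alpha$ has depth at most $d-j$, then $\alpha$ holds at~$x$ iff it
holds at $f(x)$. Only the case $\alpha=\Diamond_i\beta$ needs
comment. Here $j<d$, so $f$ maps $R_i[x]$ onto $R_i[f(x)]$, and the
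inductive hypothesis applies to $\beta$ at the points of
$R_i[x]$. Both claims follow. \qed

\subsubsection*{Proof of Lemma~\ref{lem:criterion}}
If all points of~$\CB$ are approximable in~$\K$, then by
Lemma~\ref{lem:dmor}, $\CB$ validates every formula that is valid
on~$\K$. This gives `only if'.

For `if', let $\CB\notin\K$ be finite, and choose $b\in B$ and
$d\ge 1$ such that $b$ is not $d$-approximable. Take a variable $p_u$
for every $u\in B$. Let $\eta$ say that exactly one of them holds, and
let $\delta$ be the conjunction, over all $u\in B$ and $i\in I$, of
\begin{equation*}
  p_u\to\Big(\bigwedge_{v\in R_i[u]}\Diamond_ip_v\ \land\
  \Box_i\bigvee_{v\in R_i[u]}p_v\Big).
\end{equation*}
Write $\Box^{\le j}\alpha$ for a formula saying that $\alpha$ holds at
all points at distance at most~$j$, and put
\begin{equation*}
  \chi=p_b\land\Box^{\le d}\eta\land\Box^{\le d-1}\delta.
\end{equation*}
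If $\chi$ holds at $a$ in~$\CA$ under some valuation, then sending $x$
to the unique $u$ such that $p_u$ holds at~$x$ is a $d$-morphism
$(\CA,a)\to(\CB,b)$. So $\neg\chi$ is valid on~$\K$. It fails at~$b$
when each $p_u$ is interpreted as~$\{u\}$. Thus the formulas valid
on~$\K$ define~$\K$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:sim}}
(1) The formula $\tau_j$ holds at a point iff the longest path leaving
it has length~$j$. In $\CA^+$, every point outside the tail starts a
path of length $k+2$. So for $j\le k+1$, the formula $\tau_j$ holds
exactly at~$t_j$, and $\sigma$ holds exactly on~$A$. A point lying
between two points of~$A$ is an edge point, and $(j,x,y)$ satisfies
$\Diamond\tau_i$ iff $i=j$. Hence $(\CA^+)^\circ=\CA$.

(2) Let $f\colon\CF_1\to\CF_2$ be a bounded morphism. It preserves and
reflects $\sigma$ and the formulas $\Diamond\tau_i$, and every path of
length~$2$ from $f(x)$ is the image of one from~$x$. So $f$ restricts
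to a bounded morphism $\CF_1^\circ\to\CF_2^\circ$, which is surjective
if $f$ is. If $f$ is the inclusion of a generated subframe, then so is
the restriction. Moreover, $(-)^\circ$ commutes with disjoint
unions. This gives the first claim. The second holds because the
domain and the relations of $\CF^\circ$ are first-order definable
in~$\CF$.

(3) Let $f\colon(\CA,a)\to(\CB,b)$ be a $(d+1)$-morphism with
$\CA\in\K$. Extend $f$ by the identity on the tail and by
$(i,x,y)\mapsto(i,f(x),f(y))$, for $x$ at distance at most~$d$
from~$a$ in~$\CA$. The extension satisfies~\eqref{eq:bm} at all
such~$x$, at their outgoing edge points, and on the tail. It therefore
restricts to $d$-morphisms $\CA^+\to\CB^+$ based at~$a$, at each edge
point $(i,a,y)$, and at each tail point. The images of these base
points are~$b$, all edge points $(i,b,v)$, and all tail
points. Letting $b$ vary, we see that all points of $\CB^+$ are
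$d$-approximable in~$\K^+$. Now use Lemma~\ref{lem:dmor}.

(4) Translate modal formulas by leaving variables and Boolean
connectives unchanged and putting
\begin{equation*}
  (\Diamond_i\alpha)^*=
  \Diamond(\Diamond\tau_i\land\Diamond(\sigma\land\alpha^*)).
\end{equation*}
At a point of $\CF^\circ$, the formula $\alpha^*$ holds in~$\CF$ iff
$\alpha$ holds in $\CF^\circ$ under the restricted valuation. So if
$\Phi$ defines~$\K$, then $\{\sigma\to\alpha^*\mid\alpha\in\Phi\}$
defines~$\K^+$. Conversely, suppose that $\K^+$ is modally definable
and that all points of a finite frame~$\CB$ are approximable
in~$\K$. Then $\CB^+\in\K^+$ by~(3), so $\CB\in\K$ by~(1), and
Lemma~\ref{lem:criterion} applies.

(5) The frame $\CA^+$ is uniformly first-order interpretable
in~$\CA$: Its points come in finitely many sorts, each of which is a
definable set of tuples or a single point. So for every sentence
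$\psi$ there is a sentence $\psi^-$ such that $\CA\models\psi^-$ iff
$\CA^+\models\psi$, for all frames~$\CA$. If $\psi$ defines $\K^+$,
then $\psi^-$ defines~$\K$ by~(1). If $\CA$ is a generated subframe
of~$\CB$, then $\CA^+$ is one of~$\CB^+$. A surjective bounded
morphism $\CA\to\CB$ extends, as in~(3), to a surjective bounded
morphism $\CA^+\to\CB^+$. Hence $\psi^-$ inherits either preservation
property from~$\psi$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:g0-elem}}
\emph{Zigzags.} Because of~$U$, a zigzag is generated by each point
and has diameter~$1$. The links are the points satisfying
$\Diamond_E\top$. For a chain point, the lengths of the longest
$<$-path and the longest $>$-path leaving it add up to $|L|-2$ on the
first chain and to $|L|-1$ on the second. So these two lengths
determine the point, and each chain point is defined by a
variable-free formula. Distinct links have distinct sets of
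$E$-successors. This proves rigidity.

To define the finite zigzags, we say that $U$ is universal, that $>$
is the converse of~$<$, and that the relations of the squares are
empty. Call a point a link if it has an $E$-successor. We say that $<$
does not involve links and arranges the other points into two
non-empty linear orders with no edges between them. We require that
these can be designated as the $a$-chain and the $b$-chain (by
quantifying over their least elements) so that the following hold.
\begin{itemize}
\item Every link has exactly two $E$-successors, one in each chain,
  which we call \emph{linked}. Distinct links have distinct pairs of
  successors.
\item Every $a$-point is linked to exactly two $b$-points, and these
  are consecutive. For the first $a$-point, they are the first two;
  for the last $a$-point, they are the last two.
\item If an $a$-point is linked to $b_y$ and $b_{y'}$, then its
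  successor, if any, is linked to $b_{y'}$ and $b_{y''}$.
\end{itemize}
In a finite model, induction shows that the $i$-th $a$-point is linked
exactly to the $i$-th and the $(i+1)$-st $b$-point, and the $b$-chain
is longer by one. So the model is a zigzag.

\emph{Marked squares.} A finite marked square is generated by each
point, using $S$, $P$ and~$X$. The position of~$x$ in~$L$ is the
length of the longest $P$-path from $(x,y)$, and the position of~$y$
is read off in the same way after an $X$-step. This proves
rigidity. The undirected path
\begin{equation*}
  (x,y),\ (x,x),\ (x,u),\ (u,x),\ (u,u),\ (u,v)
\end{equation*}
shows that the Gaifman diameter is at most~$5$.

To define the finite marked squares, we say that $X$ and $D$ are total
functions, and that $w\mapsto(Dw,DXw)$ is a bijection from the frame
onto $\Delta\times\Delta$, where $\Delta$ is the set of fixed points
of~$D$ and has at least two elements. We say that under this
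bijection, $\mathit{Lt}$ is a colour that forms a strict linear order
on~$\Delta$, and $\mathit{Mk}$ is a colour consisting of one diagonal
point. Finally, we say that $S,P,X,D,Q$ are as prescribed in terms of
this order, and that the relations of the zigzags are empty. All of
this is first-order.

The class $\G_0$ is defined by the disjunction of the two
sentences. \qed

\end{document}
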